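\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}

\begin{document}

\title[Simplicity of deformations of finite groups]{An elementary proof
of the simplicity of certain deformations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galindo and Natale that certain
supersolvable groups of order $prq^2$ have twists which are simple Hopf
algebras. The argument consists in applying a quotient map to one leg of
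the $R$-matrix. Beyond the basic definitions, it uses only the
Nichols--Zoeller freeness theorem. It also covers their simple twists of
the symmetric groups.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The normal Hopf subalgebras of the group algebra $kG$ of a finite group
correspond to the normal subgroups of $G$. When the comultiplication is
twisted, some of them may disappear. Nikshych \cite{Ni} showed that twists
of simple groups are simple Hopf algebras. Galindo and Natale discovered
that even a supersolvable group can have a simple twist.

\begin{theorem}[{\cite[Theorem 4.5]{GN1}}]\label{main}
Let $p,q,r$ be primes with $q\mid p-1$ and $q\mid r-1$. Let
$G=G_1\times G_2$, where $G_1$ and $G_2$ are nonabelian of orders $pq$ and
$rq$. Let $H\cong\Z_q\times\Z_q$ be a subgroup of $G$, and let $J$ be the
twist given by a nontrivial class in $H^2(\widehat H,k^*)$. Then $(kG)^J$
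is a simple Hopf algebra. It is neither commutative nor cocommutative.
\end{theorem}

The primes $p$ and $r$ may coincide. As noted in \cite{GN1}, it follows
that:

\smallbreak
\emph{(a) Twisting preserves neither simplicity nor semisolvability.}

\smallbreak
\emph{(b) Simple semisimple Hopf algebras occur in dimension $p^2q^2$
whenever $q\mid p-1$, for instance in dimension $36$.}

\smallbreak
We know of two proofs of Theorem \ref{main}. The one in \cite{GN1} finds
the group-like elements by means of the representation theory of
cotriangular Hopf algebras \cite{EG}. It then reduces to an abelian
extension, using the classification of semisimple Hopf algebras whose
dimension is a product of at most two primes, and excludes this extension
by Clifford theory \cite{MW}. The second proof \cite[Section 6]{GN2}
applies a normality criterion valid for arbitrary twists
\cite[Theorem 1.1]{GN2}. That criterion rests on Schauenburg's Galois
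correspondence \cite{Sch}, the classification of Galois objects of $k^G$
\cite{Mv,Da}, and a computation of the Miyashita--Ulbrich action on a basis
of invariants.

The proof given here needs none of these tools. A normal Hopf subalgebra
$K$ determines a normal subgroup $N$ of $G$. The $R$-matrix supplies
explicit elements of $H$ that commute with $K$. Since $K$ is a subcoalgebra,
they must commute with $N$ as well (Theorem \ref{key}). A few lines of group
theory then give $N=1$ or $N=G$.

The statement of Theorem \ref{key} is essentially known: for a
non-degenerate cocycle it is the necessity part of \cite[Theorem 1.1]{GN2}
in the case of an abelian subgroup. The idea of testing normality by
commutation with components of an $R$-matrix is due to Natale
\cite[Section 3]{Na}, and the $R$-matrix is also used in
\cite[Section 3]{GN1} to treat quotients of least prime dimension. Our
contribution is the direct passage from $K$ to $N$, which makes this idea
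suffice for the whole theorem, together with the concluding argument of
Proposition \ref{plane}.

\smallbreak
Section \ref{prels} fixes notation and attaches $N$ to $K$. Section
\ref{symm} proves Theorem \ref{key} and recovers from it the simple twists
of the symmetric groups found in \cite{GN1}. Section \ref{super} proves
Theorem \ref{main}.

\smallbreak
The field $k$ is algebraically closed of characteristic zero; see however
Remark \ref{char}. All groups are finite. We write $K^+$ for the kernel of
the counit $\epsilon$ of $K$, and $X_{21}$ for the flip of a tensor $X$.

\section{Preliminaries}\label{prels}

\subsection{Normal Hopf subalgebras}
Let $A$ be a Hopf algebra of finite dimension. A Hopf subalgebra $K$ is
\emph{normal} if $\sum a_1xS(a_2)\in K$ for all $a\in A$ and $x\in K$. We
call $A$ \emph{simple} if its only normal Hopf subalgebras are $k$ and $A$.

If $K$ is normal, then $AK^+$ is a Hopf ideal \cite[Section 3.4]{Mo}. By
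the Nichols--Zoeller theorem \cite{NZ}, $A$ is a free $K$-module. Since
$A/AK^+\cong A\otimes_Kk$, this gives
\begin{equation}\label{dim}
\dim A=\dim K\cdot\dim (A/AK^+).
\end{equation}

\subsection{Twists from abelian subgroups}\label{twists}
Let $H$ be an abelian subgroup of a group $G$, with character group
$\widehat H$. The elements
$e_\alpha=|H|^{-1}\sum_{h\in H}\alpha(h^{-1})h$, $\alpha\in\widehat H$, are
orthogonal idempotents, and $h=\sum_\alpha\alpha(h)e_\alpha$ for $h\in H$.
A normalized $2$-cocycle $\omega$ on $\widehat H$ gives the twist
\[
J=\sum_{\alpha,\beta\in\widehat H}\omega(\alpha,\beta)\,
e_\alpha\otimes e_\beta .
\]
From now on $A=(kG)^J$. This is the algebra $kG$, with its usual counit and
with comultiplication $\Delta^J(x)=J^{-1}\Delta(x)J$, where
$\Delta(g)=g\otimes g$ for $g\in G$.

Recall that $b(\alpha,\beta)=\omega(\alpha,\beta)\omega(\beta,\alpha)^{-1}$
is an alternating bicharacter. It depends only on the class of $\omega$, and
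it is trivial exactly when this class is. Define a homomorphism
$\widehat H\to H$, $\alpha\mapsto t_\alpha$, by
\[
\beta(t_\alpha)=b(\alpha,\beta)\qquad\text{for all }\beta\in\widehat H.
\]
Then $t_\alpha=\sum_\beta b(\alpha,\beta)e_\beta$, so the $R$-matrix
$R=J_{21}^{-1}J$ is
\begin{equation}\label{R}
R=\sum_{\alpha\in\widehat H}e_\alpha\otimes t_\alpha .
\end{equation}
For $x\in A$ we have
\begin{equation}\label{flip}
R\,\Delta^J(x)=\Delta^J(x)_{21}\,R,
\end{equation}
since both sides equal $J_{21}^{-1}\Delta(x)J$.

It is well known that quotients of $A$ come from quotients of $G$; compare
\cite{Ni,GN1}. We include the argument.

\begin{lemma}\label{N}
Let $K\subseteq A$ be a normal Hopf subalgebra. There is a normal subgroup
$N$ of $G$, of order $\dim K$, such that $AK^+$ is the kernel of the
natural map $\pi\colon kG\to k[G/N]$.
\end{lemma}

\begin{proof}
Put $I=AK^+$. The ideal $I\otimes A+A\otimes I$ contains $\Delta^J(I)$, so
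it contains $\Delta(I)=J\Delta^J(I)J^{-1}$. Hence $kG/I$ is a quotient
bialgebra of the untwisted $kG$. It is spanned by the images of the elements
of $G$, and distinct group-like elements are linearly independent. Thus
$kG/I=k[G/N]$, where $N=\{g\in G: g-1\in I\}$. By \eqref{dim},
$|N|=\dim K$.
\end{proof}

\begin{remark}\label{cocomm}
If $A$ is cocommutative, then the subgroup
$T=\{t_\alpha:\alpha\in\widehat H\}$ is normal in $G$. Indeed,
$\Delta^J(g)=\Delta^J(g)_{21}$ says that $g\otimes g$ commutes with
$JJ_{21}^{-1}=R$. So conjugation by $g$ preserves
$\{(f\otimes\id)(R):f\in A^*\}$, which equals $kT$ by \eqref{R}.
\end{remark}

\section{Normality and deformations of the symmetric groups}\label{symm}

We keep the notation of Subsection \ref{twists}. The cocycle $\omega$ is
arbitrary.

\begin{theorem}\label{key}
Let $K\subseteq A$ be a normal Hopf subalgebra, and let $N$ be as in Lemma
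\ref{N}. If $\alpha\in\widehat H$ is trivial on $H\cap N$, then $t_\alpha$
centralizes $N$.
\end{theorem}

\begin{proof}
We show first that $t_\alpha$ commutes with $K$. Let $x\in K$. Since
$\Delta^J(x)\in K\otimes K$ and $\pi(y)=\epsilon(y)1$ for $y\in K$, the
algebra map $\pi\otimes\id$ sends both $\Delta^J(x)$ and $\Delta^J(x)_{21}$
to $1\otimes x$. Apply it to \eqref{flip} and multiply by
$\pi(e_\alpha)\otimes1$. By \eqref{R}, the result is
\[
\pi(e_\alpha)\otimes t_\alpha x=\pi(e_\alpha)\otimes x\,t_\alpha .
\]
As $\alpha$ is trivial on $H\cap N$, the coefficient of $1$ in
$\pi(e_\alpha)$ is $|H\cap N|/|H|\neq0$. Therefore
$t_\alpha x=x\,t_\alpha$.

Now let $C$ be the centralizer of $t_\alpha$ in $G$, and let
$x=\sum_g c_g\,g\in K$. The element $t_\alpha\otimes1$ commutes with
$K\otimes K$ by the above, and with $J$ because $H$ is abelian. So it
commutes with
\[
J\Delta^J(x)J^{-1}=\sum_{g\in G}c_g\;g\otimes g .
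\]
This means that $c_g(t_\alpha g-g\,t_\alpha)=0$ for every $g$. Hence
$K\subseteq kC$.

It follows that $K^+$, and with it $AK^+$, annihilates the coset $C$ in the
permutation module $k[G/C]$. For $n\in N$ we have $n-1\in AK^+$, so $nC=C$.
Thus $N\subseteq C$.
\end{proof}

The following application is not needed for Theorem \ref{main}.

\begin{corollary}\label{sn}
Let $G=\s_n$ with $n\geq5$, and let $\sigma\in\widehat H$ be the restriction
of the sign character. If $t_\sigma\neq1$, then $(k\s_n)^J$ is simple.
\end{corollary}

\begin{proof}
A normal Hopf subalgebra other than $k$ and $A$ would have $N=\mathbb A_n$.
Then $t_\sigma$ would centralize $\mathbb A_n$, by Theorem \ref{key}. But
the centralizer of $\mathbb A_n$ in $\s_n$ is trivial.
\end{proof}

\begin{example}
Let $n\geq5$, let $m\geq 2$ be even with $2m\leq n$, and let $H$ be
generated by the transpositions $(2i-1,2i)$, $1\leq i\leq m$. Let
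$a_1,\dots,a_m$ be the dual basis of $\widehat H$. Take for $\omega$ the
bicharacter whose value at $(a_i,a_j)$ is $-1$ if $i<j$ and $1$ otherwise.
Then $\sigma=a_1\cdots a_m$ and $a_1(t_\sigma)=(-1)^{m-1}=-1$, so
$(k\s_n)^J$ is simple. The cases $m=2$ and $n=2m$ are
\cite[Theorems 3.5 and 3.7]{GN1}.
\end{example}

\section{Simple deformations of supersolvable groups}\label{super}

In this section $H\cong\Z_q\times\Z_q$, with $q$ prime, and the class of
$\omega$ is nontrivial. Then $b$ is a nonzero alternating form on a plane
over $\mathbb F_q$, so it is non-degenerate. In other words,
$\alpha\mapsto t_\alpha$ is a bijection $\widehat H\to H$. Moreover
\begin{equation}\label{ker}
\ker\alpha=\langle t_\alpha\rangle\qquad\text{for }\alpha\neq1,
\end{equation}
because $\alpha(t_\alpha)=b(\alpha,\alpha)=1$ and both groups have order
$q$.

\begin{proposition}\label{plane}
Assume that
\begin{enumerate}
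\item[(i)] $Z(G)=1$;
\item[(ii)] $G$ has no nontrivial normal $q$-subgroup;
\item[(iii)] no proper normal subgroup of $G$ contains $H$.
\end{enumerate}
Then $A=(kG)^J$ is simple, noncommutative and noncocommutative.
\end{proposition}

\begin{proof}
Let $K\neq A$ be a normal Hopf subalgebra, and let $N$ be as in Lemma
\ref{N}. Then $N\neq G$, so $H\cap N\neq H$ by (iii). Choose $\alpha\neq1$
trivial on $H\cap N$. By \eqref{ker} and Theorem \ref{key}, the group
$H\cap N\subseteq\langle t_\alpha\rangle$ centralizes $N$. It therefore lies
in the Sylow $q$-subgroup of $Z(N)$, which is normal in $G$. By (ii),
$H\cap N=1$.

Theorem \ref{key} now applies to every character of $H$, so all of $H$
centralizes $N$. The centralizer of $N$ is normal in $G$, hence equals $G$
by (iii). By (i) we get $N=1$, that is, $K=k$. So $A$ is simple.

Finally, $G$ is not abelian by (i), and $T=H$ is not normal by (ii). The
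last two assertions follow, in view of Remark \ref{cocomm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $G_i$ is nonabelian of order a product of two primes, with $q$ the
smaller one. So it has trivial center and more than one Sylow $q$-subgroup.
This gives (i). It also gives (ii), since a normal $q$-subgroup of $G$
projects to a normal $q$-subgroup of each $G_i$. The subgroups of order $q$
in $G_i$ have prime index, so any two of them generate $G_i$. Since $H$ is
a Sylow $q$-subgroup of $G$, a normal subgroup containing $H$ contains every
subgroup of order $q$, and hence both $G_1$ and $G_2$. This gives (iii), and
Proposition \ref{plane} applies.
\end{proof}

\begin{remark}\label{char}
The semisimplicity of $A$ played no role. The proofs hold as written over
any algebraically closed field in which $|H|\neq0$. In particular, Theorem
\ref{main} is true in every characteristic other than $q$. This includes
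characteristics $p$ and $r$, where $A$ is not semisimple.
\end{remark}

\end{document}
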